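\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}

\title[The cross section without averaging]{The range of validity of the Landau--Lifshitz formula for the total scattering cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider scattering at energy $k^2$ by a potential $gV$, where $V$ is asymptotically homogeneous of degree $-\alpha$. We prove the Landau--Lifshitz asymptotics of the total cross section for every incident direction, with no averaging and no non-trapping condition, when $g/k\to\infty$ and $g^{3-\alpha}k^{2(\alpha-2)}\to\infty$. We also show that the second condition cannot be weakened. In particular, the formula holds for all potentials in the large coupling limit if and only if $\alpha<3$. For $\alpha>3$ it fails even for smooth radial potentials. For non-negative potentials with a repulsive tail it holds for every $\alpha$.
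\end{abstract}

\maketitle

\section{Introduction}

\subsection{The set-up}
Let $H=-\Delta+gV$ in $L^2(\R^d)$, where $d\ge2$, $g>0$, and the real potential $V$ satisfies
\begin{equation}\label{tail}
V(x)=|x|^{-\alpha}\bigl(\Phi(\hat x)+o(1)\bigr),\quad |x|\to\infty,
\qquad \alpha>\tfrac{d+1}2 .
\end{equation}
Here $\hat x=x/|x|$ and $\Phi\in C(\Sp)$. For $k>0$ and $\omega\in\Sp$, the equation $H\psi=k^2\psi$ has a solution with the asymptotics
\[
\psi(x)\sim e^{ik\omega\cdot x}+|x|^{-(d-1)/2}e^{ik|x|}A(\hat x,\omega).
\]
The \emph{total cross section} for the incident direction $\omega$ is
\[
\sigma(\omega;k,g)=\int_{\Sp}|A(\theta,\omega)|^2\,d\theta .
\]

Two lengths govern its size. We set
\begin{equation}\label{scales}
\rho=\Bigl(\frac g{2k}\Bigr)^{1/(\alpha-1)},\qquad
\ell=\frac{g^{1/2}}k,\qquad
\Lambda=g^{3-\alpha}k^{2(\alpha-2)}=4(\rho/\ell)^{2(\alpha-1)} .
\end{equation}
A particle passing at distance $\rho$ acquires a phase of order one from the tail of $gV$. A particle trapped in a well of $gV$ may have angular momentum of order $g^{1/2}$, and then it leaves the centrifugal barrier at a distance of order $\ell$.

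\subsection{The Landau--Lifshitz formula}
The eikonal approximation predicts that
\begin{equation}\label{LL}
\rho^{1-d}\sigma(\omega;k,g)\to\sigma_0(\omega):=
\int_{\omega^\perp}\bigl|e^{-i\Theta(b)}-1\bigr|^2\,db
\end{equation}
as $g/k\to\infty$, where
\[
\Theta(b)=\int_\R W_0(b+t\omega)\,dt,\qquad W_0(x)=|x|^{-\alpha}\Phi(\hat x).
\]
For radial potentials this is a textbook formula \cite{LL}. Its limit depends only on the tail of $V$, so it ignores all resonances created by the interior of the potential.

For a given direction $\omega$, formula \eqref{LL} was proved by Yafaev \cite{Y2} when $g/k^2$ is small, and by Robert and Tamura \cite{RT} in the semiclassical limit at non-trapping energies. The other results that we know of involve symmetry or averaging.
\begin{itemize}
\item Sobolev and Yafaev \cite{SY1} proved \eqref{LL} for radial potentials in $\R^3$ when $g/k\to\infty$ and $\Lambda\to\infty$, and in a larger region if $V\ge0$.
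\item Sobolev \cite{So} treated non-radial potentials in the same region, for $d\ge3$ and for the cross section integrated over $\omega$. If $V>0$ and $\Phi>0$, his region is $g/k\to\infty$, $gk^{\alpha-2}\ge c(g/k)^\delta$ with $\delta>0$.
\item Yafaev \cite{Y3} proved \eqref{LL} when $g/k\to\infty$ and $gk^{\alpha-2}\to\infty$, after averaging over a small interval of $k$. Upper bounds averaged in $k$ go back to \cite{ES,SY2}.
\end{itemize}
See also \cite{GH} for the distribution of semiclassical phase shifts at trapping energies.

Resonances do matter. Yafaev \cite{Y1} showed that for a compactly supported radial potential in $\R^3$ with a negative part, $\sigma\ge cg^{1/2}$ along a sequence of couplings. At fixed $k$, however, such peaks exceed $\rho^2$ only when $\alpha>5$, whereas $\Lambda\to\infty$ means $\alpha<3$. Two questions remain:
\begin{enumerate}[(i)]
\item Does \eqref{LL} hold for a non-radial potential, with no averaging over $k$ or $\omega$, in the presence of trapping?
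\item Is the condition $\Lambda\to\infty$ of \cite{SY1,So} necessary?
\end{enumerate}
We answer both questions affirmatively for potentials with one radial derivative.

\section{Main result}

\subsection{Assumptions}
We write $r=|x|$ and $\jap x=(1+r^2)^{1/2}$.

\begin{ass}
$V\in C^1(\R^d)$ satisfies \eqref{tail} and
$2|V|+r|\partial_rV|\le C_0\jap x^{-\alpha}$.
\end{ass}

The next assumption is used only in parts (ii) and (iii) of Theorem~\ref{main}.

\begin{ass}
$\alpha>2$, $V\ge0$, and there is $R_0\ge1$ such that $V>0$ and $\partial_r(r^2V)\le0$ for $r\ge R_0$.
\end{ass}

For $\alpha>2$ it holds, for example, if $V\ge0$, $\Phi>0$ and \eqref{tail} can be differentiated in $r$.

\subsection{Asymptotics and an upper bound}

\begin{thm}\label{main}
Let Assumption~A hold. Then \eqref{LL} holds uniformly in $\omega\in\Sp$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $g/k\to\infty$ and $\Lambda\to\infty$. If $\alpha\le2$, which is possible only for $d=2$, we also require $k$ to stay away from zero.
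\item Assumption~B holds, $k$ is fixed and $g\to\infty$.
\item Assumption~B holds, $V>0$ everywhere, $g/k\to\infty$ and $gk^{\alpha-2}\to\infty$.
\end{enumerate}
\end{thm}

The operator $-\hbar^2\Delta+V$ at energy $E>0$ corresponds to $g=\hbar^{-2}$ and $k=\sqrt E/\hbar$, so that $\Lambda=E^{\alpha-2}\hbar^{-2}$. Part (i) therefore gives the asymptotics of \cite{RT} at every positive energy.

\begin{thm}\label{upper}
Let Assumption~A hold with $\alpha>2$. Then
$\sigma(\omega;k,g)\le C(\rho+\ell)^{d-1}$
for all $\omega\in\Sp$, $k>0$ and $g\ge1$.
\end{thm}

\subsection{Sharpness}
In the next two theorems $\alpha>\max(2,\frac{d+1}2)$, and $k=k(g)$ is a given positive continuous function, for instance a constant.

\begin{thm}\label{nonradial}
Suppose that $\Lambda$ is bounded as $g\to\infty$. For any $K>0$ and $\omega\in\Sp$ there are a real $V\in C^\infty(\R^d)$, equal to $r^{-\alpha}$ for $r\ge3$, and a sequence $g_n\to\infty$ along which
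\[
\sigma(\omega;k,g)\ge K\ell^{d-1}.
\]
\end{thm}

Here $\rho\le C\ell$, and $\sigma_0$ does not depend on $K$. Thus \eqref{LL} fails if $K$ is large, and the order of the bound in Theorem~\ref{upper} is attained.

\begin{thm}\label{radial}
Suppose that $\Lambda\to0$ as $g\to\infty$, and let $\gamma(g)>0$ tend to zero arbitrarily slowly. There are a real radial $V\in C^\infty(\R^d)$, equal to $r^{-\alpha}$ for $r\ge3$, and a sequence $g_n\to\infty$ along which
\[
\sigma(\omega;k,g)\ge\gamma(g)\ell^{d-1}\quad\text{for all }\omega .
\]
\end{thm}

With $\gamma=(\rho/\ell)^{(d-1)/2}$ we get $\rho^{1-d}\sigma\to\infty$ along this sequence. So the theorems of \cite{SY1,So} do not extend to any curve on which $g\to\infty$ and $\Lambda\to0$. Taking $k$ constant in Theorems~\ref{main}, \ref{nonradial} and \ref{radial} gives the following.

\begin{cor}
Fix $k>0$ and let $g\to\infty$. Formula \eqref{LL} holds for all $V$ satisfying Assumption~A if and only if $\alpha<3$. For $\alpha>3$ it fails for some smooth radial $V$.
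\end{cor}

We do not decide the radial problem in the borderline case $\Lambda\asymp1$, that is, $\alpha=3$ at fixed $k$. The potential in Theorem~\ref{nonradial} is not radial.

\subsection{Method of proof}
In Section~\ref{s3} we show that generalised eigenfunctions obey the free bounds at distances of order $\rho$, however large they are in the wells. Exterior estimates of this kind originate in \cite{Bu,CV}. We use the energy method of Datchev \cite{Da} and Galkowski and Shapiro \cite{GS}. The radius $\ell$ appears in \cite{GS} for compactly supported potentials.

For $V\ge0$ we use the principle that a well is invisible unless the energy is very close to an eigenvalue of an interior Hamiltonian; see \cite{NP}. These eigenvalues increase with $g$, and we show that they eventually stay away from $k^2$.

In Section~\ref{s4} we construct an eikonal solution whose error vanishes near the origin. In Section~\ref{s5} we produce a single resonance that radiates in a narrow cone. In Section~\ref{s6} we make a number of partial waves proportional to $g^{1/2}$ resonate simultaneously.

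\section{Exterior estimates}\label{s3}

\subsection{Scattering theory}\label{s31}
We use the following standard facts; see \cite[Section~2]{Y4}. Let $\cR=(H-k^2-i0)^{-1}$, and let $\cR_0$ be the free resolvent. If $\jap x^sf\in L^2$ for some $s>1/2$, then
\[
\cR f\sim r^{-(d-1)/2}e^{ikr}(\cF f)(\hat x),\qquad
k\norm{\cF f}^2=\operatorname{Im}\jap{\cR f,f},
\]
with $\cF f\in L^2(\Sp)$. All asymptotics at infinity are understood in the averaged $L^2$ sense. We have
\[
A(\cdot,\omega)=-\cF(gVe^{ik\omega\cdot x}).
\]
If $w\in H^2$ has compact support, or if $w=\cR_0f$, then $w=\cR(H-k^2)w$.

A solution of $Hu=k^2u$ with $\int_{|x|<r}|u|^2=O(r)$ is asymptotically a sum of an incoming and an outgoing spherical wave. Their amplitudes are related by $b_+=Sb_-$, where $S$ is the unitary scattering matrix. The kernel of $S-I$ is $(k/2\pi)^{(d-1)/2}A(\theta,\omega)$, up to a unimodular constant.

By Green's formula, for each $h\in L^2(\Sp)$ there is such a solution $u_h$ with $\norm{b_\pm}=\norm h/2k$ and $\jap{\cF f,h}=\jap{f,u_h}$. Together with the Caccioppoli inequality this gives
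\begin{equation}\label{inf}
\limsup_{r\to\infty}\frac1r\int_{r<|x|<2r}\bigl(|\nabla u_h|^2+k^2|u_h|^2\bigr)dx\le C\norm h^2 .
\end{equation}

Our aim is the estimate
\begin{equation}\label{ext}
k^2\int_{r<|x|<2r}|u_h|^2\,dx\le Cr\norm h^2,\qquad r\ge R,\quad h\in L^2(\Sp),
\end{equation}
with $C$ independent of $k$, $g$ and $R$. It is invariant under dilations. By duality it implies
\begin{equation}\label{dual}
\norm{\cF f}\le Ck^{-1}\norm f_*\quad\text{if $f=0$ for $|x|<R$},
\end{equation}
where $\norm f_*=\sum_{j\in\mathbb Z}2^{j/2}\norm f_{L^2(2^j<|x|<2^{j+1})}$.

\subsection{The energy functional}
In this section, norms and inner products of functions of $r$ are those of $L^2(\Sp)$. Let $\cL=-\Delta_{\Sp}+(d-2)^2/4\ge0$. For $u=u_h$ put $U=r^{(d-1)/2}u$ and
\[
F(r)=\norm{\partial_rU}^2-r^{-2}\jap{(\cL-\tfrac14)U,U}+\jap{(k^2-gV)U,U}.
\]
Below, $c_0>0$ is a small constant depending only on $d$, $\alpha$ and $C_0$.

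\begin{lem}\label{l1}
Suppose that
\begin{gather}
(kR)^{-2}+gk^{-2}R^{-\alpha}\le c_0,\label{small}\\
r^2F(r)\ge k^2\int_R^rs\norm{U(s)}^2ds\qquad\text{for all $r\ge R$ and all $h$}.\label{mono}
\end{gather}
Then \eqref{ext} holds.
\end{lem}

\begin{proof}
Let $M=\sup_{r\ge R}k^2r^{-1}\int_r^{2r}\norm U^2$. This is finite by \eqref{inf}, and $M\le4\sup_{r\ge R}F(r)$ by \eqref{mono}. The equation for $U$ gives
\[
F'=2r^{-3}\jap{(\cL-\tfrac14)U,U}-g\jap{(\partial_rV)U,U}
\ge-\bigl(r^{-3}+C_0gr^{-1-\alpha}\bigr)\norm U^2 .
\]
By \eqref{inf}, $\liminf_{r\to\infty}F(r)\le C\norm h^2$. Integrating from $r$ to infinity over dyadic intervals and using \eqref{small}, we get $F(r)\le C\norm h^2+Cc_0M$ for $r\ge R$. Hence $M\le C\norm h^2$.
\end{proof}

To verify \eqref{mono}, let $t=\log r$ and denote $\partial_t$ by a dot. The function $y=r^{(d-2)/2}u$ satisfies
\begin{equation}\label{teq}
\ddot y=\cL y+qy,\qquad q=r^2(gV-k^2).
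\end{equation}
Let $p=\dot\varphi\ge\frac12$ be locally Lipschitz. Put $v=e^\varphi y$ and
\[
G=\norm{\dot v}^2-\jap{\cL v,v}+\jap{(p^2-q)v,v}.
\]
Where $e^\varphi=r^{1/2}$, we have $v=U$ and $G=r^2F$. Since $\ddot v=2p\dot v+\dot pv+\cL v-(p^2-q)v$, we find
\begin{equation}\label{Gdot}
\begin{split}
\dot G&=4p\norm{\dot v}^2+2\dot p\operatorname{Re}\jap{v,\dot v}+\jap{(2p\dot p-\dot q)v,v}\ge\jap{Tv,v},\\
T&=2p\dot p-\frac{\dot p^2}{4p}+2k^2r^2-gr\,\partial_r(r^2V).
\end{split}
\end{equation}

\subsection{Potentials of arbitrary sign}
Let $I(r)=g\int_0^rs\jap s^{-\alpha}ds$.

\begin{lem}\label{l2}
If $1+I(R)\le c_0k^2R^2$, then \eqref{mono} holds.
\end{lem}

\begin{proof}
We have $|r\partial_r(r^2V)|\le C_0r^2\jap r^{-\alpha}$ and $gr^2\jap r^{-\alpha}\le2I(r)$.

1) For $r\le R/2$ put $p^2=\frac14+2C_0I(r)$. Then $p\dot p=C_0gr^2\jap r^{-\alpha}\le p^2$. So $0\le\dot p\le p$ and $\dot p^2/4p\le p\dot p$. Hence $T\ge0$.

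2) For $R/2\le r\le R$ let $p$ decrease linearly in $t$ to the value $\frac12$. For $r\ge R$ let $e^\varphi=r^{1/2}$. Then for $r\ge R/2$,
\[
\Bigl|2p\dot p-\frac{\dot p^2}{4p}\Bigr|\le C(1+I(R)),\qquad g\jap r^{-\alpha}\le8I(R)/R^2 .
\]
Thus $T\ge k^2r^2$ there, if $c_0$ is small.

3) As $r\to0$ we have $G\to0$, because $u\in C^1$ and $e^\varphi=O(r^{1/2})$. Integrating \eqref{Gdot} gives \eqref{mono}.
\end{proof}

\subsection{Non-negative potentials}

\begin{lem}\label{l3}
Let Assumption~B hold, and let $C_1$ be large. Suppose that either
\begin{enumerate}[\rm(a)]
\item $k$ is fixed, or
\item $V>0$ everywhere, $g\ge C_1k^2$ and $gk^{\alpha-2}\ge1$.
\end{enumerate}
Then for all large $g$, \eqref{mono} holds for every $R\ge R_0+5$.
\end{lem}

\begin{proof}
Put
\begin{gather*}
B=\{r<R_0+5\},\qquad\Omega=\{R_0<r<R_0+5\},\\
\Omega'=\{R_0+1<r<R_0+4\}.
\end{gather*}
Fix $\chi\in C_0^\infty(\{r<R_0+4\})$ with $0\le\chi\le1$ and $\chi=1$ for $r\le R_0+2$. If $Hu=\mu u$ in $\Omega$ and $\mu\le k^2+1$, then $gV-\mu\ge cg$ in $\Omega$. Agmon's estimate gives
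\begin{equation}\label{agmon}
\norm u_{H^1(\Omega')}\le Ce^{-c\sqrt g}\norm u_{L^2(\Omega)} .
\end{equation}

1) Let $H_B$ be the Dirichlet realisation of $H$ in $B$. We claim that
\begin{equation}\label{gap}
\operatorname{dist}(k^2,\operatorname{spec}H_B)\ge c/g
\end{equation}
for large $g$. In case (b) this is clear, since $H_B-k^2\ge1$.

In case (a), the eigenvalues $\mu_j(g)$ of $H_B$ are non-decreasing in $g$, and only finitely many of them ever lie below $k^2+1$. Let $u$ be a normalised eigenfunction with eigenvalue $\mu\le k^2+1$. H\"ormander's inequality \cite{Ho} states that $\norm v\le C\norm{(\Delta+\mu)v}$ for $v\in H^2_0(B)$, with $C$ independent of $\mu$. Apply it to $v=\chi u$, and use \eqref{agmon} and the positivity of $V$ on $\overline\Omega$. We get
\[
1\le\norm{\chi u}_{L^2(B)}+\norm u_{L^2(\Omega)}\le Cg\norm{V^{1/2}u}_{L^2(B)} .
\]
By the Feynman--Hellmann formula, $\mu_j'(g)\ge cg^{-2}$ almost everywhere, as long as $\mu_j\le k^2+1$. If $\mu_j(\infty)\le k^2$, integration from $g$ to infinity gives $k^2-\mu_j(g)\ge c/g$. Otherwise $\mu_j(g)-k^2$ is eventually bounded below by a positive constant. This proves \eqref{gap}.

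2) Now let $u=u_h$. Since $(H_B-k^2)\chi u=-[\Delta,\chi]u$, estimates \eqref{agmon} and \eqref{gap} give
\[
\norm u_{L^2(r<R_0+2)}\le Cge^{-c\sqrt g}\norm u_{L^2(\Omega)} .
\]
Hence $\norm u_{L^2(\Omega)}\le2\norm u_{L^2(R_0+2<r<R_0+5)}$ for large $g$.

Take $e^\varphi=r^{1/2}$. By \eqref{agmon} and the mean value theorem, there is $r_0\in(R_0+1,R_0+2)$ such that
\[
|G(r_0)|\le Cge^{-2c\sqrt g}\norm u_{L^2(\Omega)}^2\le k^2\int_{r_0}^{R_0+5}s\norm U^2ds .
\]
The last step uses that $k$ is bounded below by a power of $g$. By Assumption~B, $T\ge2k^2r^2$ for $r\ge R_0$. Integrating \eqref{Gdot} from $r_0$ gives \eqref{mono}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{upper}}\label{s4}

\subsection{Proof of Theorem~\ref{upper}}
Take $R=C_2(\rho+\ell)$ with $C_2$ large. Since $I(R)\le Cg$ and $kR\ge C_2\sqrt g\ge C_2$, Lemmas~\ref{l1} and \ref{l2} apply.

Let $\chi\in C_0^\infty(\{r<2\})$ equal one for $r\le1$, and put
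\[
f=(H-k^2)\bigl((1-\chi(x/R))e^{ik\omega\cdot x}\bigr).
\]
Then $A(\cdot,\omega)=-\cF f$, the function $f$ vanishes for $r<R$, and
\[
\norm f_*\le CR^{(d+1)/2}\bigl(gR^{-\alpha}+kR^{-1}+R^{-2}\bigr)\le CkR^{(d-1)/2}.
\]
Now apply \eqref{dual}. \qed

\subsection{Proof of Theorem~\ref{main}}
1) \emph{The exterior estimate.} Put $\lambda=k\rho$. We claim that $\rho\to\infty$ and $\lambda\to\infty$, and that for each fixed $\e>0$, estimate \eqref{ext} eventually holds with $R=\e\rho$. The first assertion is clear. Since $gk^{-2}\rho^{-\alpha}=2/\lambda$, condition \eqref{small} follows from $\lambda\to\infty$.

Consider case (i) with $\alpha>2$. Then $g^{\alpha-1}=\Lambda(g/k)^{2(\alpha-2)}\to\infty$, and $\lambda^2/g=(\rho/\ell)^2\to\infty$. Since $I\le Cg$, Lemma~\ref{l2} applies. If $\alpha\le2$, then $\lambda\ge c\rho$ and $I(\rho)\le C\lambda\log\rho=o(\lambda^2)$, so Lemma~\ref{l2} applies again.

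Case (ii) is covered by Lemma~\ref{l3}(a).

In case (iii) we have $\lambda^{\alpha-1}=gk^{\alpha-2}/2\to\infty$, and $g\to\infty$. If $g\ge C_1k^2$, we use Lemma~\ref{l3}(b). Otherwise $\Lambda\ge cg$, and we are in case (i). This proves the claim.

2) \emph{Rescaling.} The dilation $x\mapsto\rho x$ turns $H-k^2$ into a multiple of
\[
P=-\Delta+2\lambda W-\lambda^2,\qquad W(x)=\rho^\alpha V(\rho x).
\]
The cross section of $P$ is $\rho^{1-d}\sigma$. From now on $\cF$ and $\cR$ refer to $P$. By step 1), eventually
\begin{equation}\label{dual2}
\norm{\cF f}\le C\lambda^{-1}\norm f_*\quad\text{if $f=0$ for $|x|<\e$},
\end{equation}
with $C$ independent of $\e$. Since $\alpha>(d+1)/2$, dominated convergence gives $\norm{\mathbf 1_{r\ge\e}(W-W_0)}_*\to0$.

3) \emph{An approximate solution.} Fix $\e\in(0,1)$. Choose a real $W_1\in C_0^\infty(\R^d)$ with $\norm{\mathbf 1_{r\ge\e}(W_0-W_1)}_*<\e^{(d-1)/2}$. Let $t_1>2$ be such that $W_1$ is supported in $\{r<t_1\}$.

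In the rest of this proof we write $x=b+t\omega$ with $b\in\omega^\perp$, and $e=e^{i\lambda t}$. We use smooth cut-offs with values in $[0,1]$:
\begin{itemize}
\item $\vartheta(b)$ equals $1$ for $|b|\le\e$ and $0$ for $|b|\ge2\e$;
\item $\vartheta_1(t)$ equals $0$ for $t\le-2$ and $1$ for $t\ge-1$;
\item $\chi(t)$ equals $1$ for $t\le t_1$ and $0$ for $t\ge t_1+1$;
\item $\zeta(\xi)$ equals $1$ near $0$ and is supported in $|\xi|<1/2$.
\end{itemize}
Put
\[
a=(1-\vartheta\vartheta_1)E,\qquad E=\exp\Bigl(-i\int_{-\infty}^tW_1(b+s\omega)\,ds\Bigr).
\]
Then $a=0$ for $r<\e$. For $t\ge t_1$ we have $a=1+\beta(b)$, where $\beta\in C_0^\infty(\omega^\perp)$. The beam
\[
\Gamma=e^{it\sqrt{\lambda^2-|D_b|^2}}\,\zeta(D_b/\lambda)\beta
\]
solves $(\Delta+\lambda^2)\Gamma=0$ and satisfies $\norm{\Gamma(\cdot,t)}_{L^2}\le\norm\beta_{L^2}$. As $\lambda\to\infty$, the function $e^{-i\lambda t}\Gamma$ and its $t$-derivative tend to $\beta$ and $0$ in the Schwartz space, locally uniformly in $t$. Define
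\[
\psi_1=ea+(1-\chi)(\Gamma-e\beta),\qquad w=\psi_1-e=\chi e(a-1)+(1-\chi)\Gamma .
\]
Since $Pe=2\lambda We$, the amplitude of $P$ is
\begin{equation}\label{split}
-\cF(Pe)=\cF(Pw)-\cF(P\psi_1).
\end{equation}

4) \emph{The error term.} A direct computation gives
\begin{multline*}
P\psi_1=2\lambda(W-W_1)ea+2i\lambda eE\vartheta\vartheta_1'-\chi e\Delta a\\
+2\lambda(1-\chi)W(\Gamma-e\beta)+[\Delta,\chi](\Gamma-e\beta).
\end{multline*}
Each term vanishes for $r<\e$. We estimate the terms in the norm $\lambda^{-1}\norm\cdot_*$.

The first two are at most $C\e^{(d-1)/2}+o(1)$. The third is $O(\lambda^{-1})$, because $\chi\Delta a\in C_0^\infty$ is independent of $\lambda$. The fifth is $o(1)$ by the convergence of $e^{-i\lambda t}\Gamma$.

In the fourth term, the shell $r\sim2^j$ contributes $o(1)$ for each fixed $j$. It also contributes at most $C2^{j(1-\alpha)}\norm\beta_{L^2}$, and only $j\ge0$ occur. So this term is $o(1)$ as well. By \eqref{dual2},
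\begin{equation}\label{err}
\limsup\norm{\cF(P\psi_1)}\le C\e^{(d-1)/2}.
\end{equation}

5) \emph{The main term.} The function $f_0=(-\Delta-\lambda^2)w$ is Schwartz and has compact support in $t$. The Fourier transform $\hat w(\xi,t)$ in $b$ vanishes for $t\le-t_1$. For $t\ge t_1+1$ it equals $e^{it\sqrt{\lambda^2-|\xi|^2}}\zeta(\xi/\lambda)\hat\beta(\xi)$. It is therefore the outgoing solution of the corresponding one-dimensional equation, and so $w=\cR_0f_0=\cR Pw$. Computing the flux through a plane $t=\mathrm{const}$, we obtain
\[
\norm{\cF(Pw)}^2=\lambda^{-1}\operatorname{Im}\jap{w,f_0}
=\int\Bigl(1-\frac{|\xi|^2}{\lambda^2}\Bigr)^{1/2}|\zeta(\xi/\lambda)\hat\beta(\xi)|^2d\xi\to\norm\beta_{L^2}^2 .
\]

The Cauchy--Schwarz inequality on each dyadic shell gives
\[
\Bigl\|\int|f(b+t\omega)|\,dt\Bigr\|_{L^2(db)}\le C\norm f_* .
\]
Apply this to $f=\mathbf 1_{r\ge\e}(W_0-W_1)$, and estimate the region $|b|<2\e$ trivially. We find
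\[
\norm{\beta-(e^{-i\Theta}-1)}_{L^2}\le C\e^{(d-1)/2}.
\]
Together with \eqref{split} and \eqref{err}, this gives
\[
\limsup\bigl|(\rho^{1-d}\sigma)^{1/2}-\sigma_0^{1/2}\bigr|\le C\e^{(d-1)/2}.
\]
All the estimates are uniform in $\omega$. Letting $\e\to0$ completes the proof. \qed

\section{Proof of Theorem~\ref{nonradial}}\label{s5}

\subsection{Preliminary statements}\label{s51}
From now on $m=\sqrt g$. Since $\Lambda=g(k/m)^{2(\alpha-2)}$ is bounded, $k/m\to0$.

Both examples are limits of successive perturbations supported in the unit ball. For fixed $k$, $g$ and $\omega$, the resolvent identity shows that $\sigma$ is continuous under uniformly small perturbations of this kind. It therefore suffices to find a non-empty class $\cV$ of smooth potentials, which coincide outside the unit ball and equal $r^{-\alpha}$ for $r\ge3$, with the following property.

\smallskip
$(*)$ \emph{For any $V\in\cV$, $n\in\mathbb N$ and $\eta>0$, there are $V'\in\cV$ and $g\ge n$ such that $\norm{V'-V}_{C^n}<\eta$ and the required lower bound holds strictly for $V'$ at this $g$.}
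\smallskip

Indeed, apply $(*)$ for $n=1,2,\dots$ with sufficiently rapidly decreasing $\eta$. The resulting sequence converges in $C^\infty$, and its limit retains all the lower bounds.

For a radial potential and spherical harmonics of degree $l$, equation \eqref{teq} becomes
\begin{equation}\label{ode}
\ddot y=(\nu^2+q)y,\qquad\nu=l+\tfrac{d-2}2 .
\end{equation}
Let $J_\nu$ and $Y_\nu$ be the Bessel functions. Denote by $y_\nu$ the solution of \eqref{ode} that has the same Cauchy data as $-Y_\nu(kr)$ at $r=\nu/k$.

\begin{lem}\label{outer}
Let $V$ be smooth and radial, with $V\ge0$ for $r\ge2$ and $V=r^{-\alpha}$ for $r\ge3$. Let $\nu/m$ range over a compact subset of $(0,\infty)$. Then the following hold for large $g$.
\begin{enumerate}[\rm(a)]
\item $y_\nu>0$ and $\dot y_\nu<0$ at $r=2$.
\item As $r\to\infty$, $y_\nu\sim a_\nu\bigl(J_\nu(kr)\cos\delta_\nu-Y_\nu(kr)\sin\delta_\nu\bigr)$, where
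\[
|\delta_\nu-\pi/2|+|\log a_\nu|\le C_\alpha\Lambda^{1/2}(m/\nu)^{\alpha-1}.
\]
\item $\log(|y_\nu|+|\dot y_\nu|)=\nu\log(m/k)+O(m)$ uniformly for $\frac14\le r\le2$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{appA}. Let $h_\nu$ be the operator $-\partial_t^2+q$ on the half-line $r\le2$, with the Robin condition satisfied by $y_\nu$ at $r=2$. By (a), the boundary term in its quadratic form is non-negative. Its essential spectrum is $[0,\infty)$. If $-\nu^2$ is an eigenvalue of $h_\nu$, then $y_\nu$ is the solution regular at the origin, and $\delta_\nu$ is the phase shift.

The next lemma turns an approximate solution into an exact one by changing the potential. Prescribing a solution and reading off the potential is a familiar device, used for instance in \cite{Me}. The exponential factor below takes care of the nodal set.

\begin{lem}\label{glue}
Let $u$ and $V$ be real and smooth, and let $f=(\Delta-gV+k^2)u$ have compact support. Suppose that $N=|\nabla u|^2+u^2>0$ on this support. Put
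\[
\phi=-\frac{fu}{2N},\qquad
gZ'=\frac{fu}N-\nabla u\cdot\nabla\frac fN+\Delta\phi+|\nabla\phi|^2 .
\]
Then $ue^\phi$ solves $(\Delta-g(V+Z')+k^2)(ue^\phi)=0$.
\end{lem}

\begin{proof}
We have
\[
(\Delta-gV+k^2)(ue^\phi)=e^\phi\bigl(f+2\nabla u\cdot\nabla\phi+u\Delta\phi+u|\nabla\phi|^2\bigr).
\]
It remains to note that $f+2\nabla u\cdot\nabla\phi=u\bigl(fu/N-\nabla u\cdot\nabla(f/N)\bigr)$.
\end{proof}

\subsection{Proof of Theorem~\ref{nonradial}}
Let $D$ be a large constant. Choose a radial $V_0$ as in Lemma~\ref{outer}, with $V_0=1$ for $r\le1$ and $\min r^2V_0=-D$. Let $\cV$ consist of the potentials $V=V_0+Z$ with real $Z\in C_0^\infty(\{r<1\})$ and $|Z|<1/2$.

We verify $(*)$. Given $V\in\cV$, choose $\frac14<s<s_1<s_2<1$ such that $Z=0$ for $r\ge s$. The objects $y_\nu$ and $h_\nu$ refer to $V_0$.

1) \emph{A resonant partial wave.} Let $L$ be a large multiple of $4$, and let $\nu=L+\frac{d-2}2$. For $g\in[\nu^2/2D,\,2\nu^2/D]$, the lowest eigenvalue of $h_\nu$ is continuous in $g$. It equals $-gD(1+o(1))$: the lower bound follows from $q\ge-gD-4k^2$, and the upper bound from fixed test functions. So we can choose $g\sim\nu^2/D$ for which this eigenvalue is $-\nu^2$.

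Let $\Xi_l$ be the zonal harmonic of degree $l$ with pole $\omega$, normalised in $L^2(\Sp)$. Thus $\Xi_l(\omega)=\max|\Xi_l|\ge cl^{(d-2)/2}$. Put
\[
R_l=r^{-(d-2)/2}y_{l+(d-2)/2},\qquad u_0=\Xi_LR_L .
\]
Then $u_0$ is a global solution for the potential $V_0$.

On $(0,1]$ we have $gV_0-k^2>0$, so $r^{-L}R_L$ is positive and increasing. The Riccati equation for $\dot y_\nu/y_\nu$ gives $|\partial_r^jR_L|\le C_jm^jR_L$ on $[\frac14,1]$. By Lemma~\ref{outer}(c),
\begin{equation}\label{RL}
R_L\ge e^{-Cm}(m/k)^{\nu}\quad\text{on }[\tfrac14,1].
\end{equation}

We also need the bound
\begin{equation}\label{zonal}
\Xi_L^2+|\nabla\Xi_L|^2\ge L^{-C}\quad\text{on }\Sp .
\end{equation}
In terms of the polar angle $\theta$, Bernstein's inequality gives $\Xi_L\ge\Xi_L(\omega)/2$ for $\theta\le1/2L$. The function $Q=\Xi_L^2+(\partial_\theta\Xi_L)^2/(L(L+d-2))$ satisfies $|Q'|\le2(d-2)|\cot\theta|\,Q$, by the equation for $\Xi_L$. Integration gives \eqref{zonal} for $\theta\le\pi/2$, and the rest follows by symmetry.

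2) \emph{Two small corrections.} Let $\Sigma=\{s_1\le r\le s_2\}$. Call a function \emph{negligible} if each of its derivatives is $O(e^{-cm}R_L)$ on $\Sigma$, for some $c>0$.

Let $w_1$ solve $(-\Delta+gV-k^2)w_1=-gZu_0$ in the unit ball, with the Dirichlet condition. Then $u_0+w_1$ is a solution for $V$ in that ball. The Dirichlet operator is at least $1$ for large $g$. By interior elliptic estimates, each derivative of $w_1$ on $\Sigma$ is at most
\[
m^CR_L(s)\le m^C(s/s_1)^LR_L(r).
\]
Thus $w_1$ is negligible.

Next, let $\cI$ be the set of multiples of $4$ in $[L/4,L/2]$, and put
\[
w_2=\sum_{l\in\cI}\Xi_lR_l .
\]
This is a solution for $V$ in $r>s$. By Lemma~\ref{outer}(c) and \eqref{RL}, its derivatives on $\Sigma$ are at most $e^{Cm}(m/k)^{-L/2}R_L$. Since $m/k\to\infty$ and $L\asymp m$, it is negligible too.

3) \emph{Gluing.} Let $\chi$ be a smooth radial function equal to $1$ for $r\le s_1$ and to $0$ for $r\ge s_2$. Put
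\[
u=u_0+\chi w_1+(1-\chi)w_2 .
\]
Then $f=(\Delta-gV+k^2)u$ is supported in $\Sigma$ and is negligible. By \eqref{zonal}, $N\ge m^{-C}R_L^2$ on $\Sigma$. Each derivative of $u$ is at most $m^CR_L$ there.

Lemma~\ref{glue} now gives a function $Z'$ supported in $\Sigma$, with $\norm{Z'}_{C^n}\le m^{C_n}e^{-cm}$. For large $L$, the potential $V'=V+Z'$ belongs to $\cV$ and is $\eta$-close to $V$ in $C^n$. It has a global solution equal to $u_0+w_2$ for $r\ge s_2$.

4) \emph{The cross section.} We now index $a$ and $\delta$ by $l$. All degrees that occur are divisible by $4$. So, up to a common constant, the amplitudes of this solution are
\[
b_\pm=\sum_{l\in\cI\cup\{L\}}a_le^{\pm i\delta_l}\,\Xi_l .
\]
Since $l\ge\sqrt D\,m/5$, Lemma~\ref{outer}(b) gives $\frac12\le a_l\le2$ and $\sin\delta_l\ge\frac12$ if $D$ is large.

Evaluate the identity $b_--b_+=(S^*-I)b_+$ at $\omega$. The Cauchy--Schwarz inequality yields
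\[
(k/2\pi)^{d-1}\sigma(\omega;k,g)\ge\frac{|b_+(\omega)-b_-(\omega)|^2}{\norm{b_+}^2}
\ge c\,\frac{(L\cdot L^{(d-2)/2})^2}{L}=cL^{d-1},
\]
where $c$ depends only on $d$. As $L\sim\sqrt D\,m$, we get $\sigma\ge c'D^{(d-1)/2}\ell^{d-1}$. For large $D$ this exceeds $K\ell^{d-1}$, which proves $(*)$. \qed

\section{Proof of Theorem~\ref{radial}}\label{s6}

\subsection{The model operator}
Choose $V_0$ as in Lemma~\ref{outer}, with $V_0=r^2-1$ for $r\le1$ and $V_0\ge0$ for $r\ge1$. Then $r^2V_0=(r^2-\frac12)^2-\frac14$ for $r\le1$. In this section we shift $t$ so that $t=\log(\sqrt2\,r)$. The minimum of $r^2V_0$ is then at $t=0$.

Let $\cV$ consist of the potentials $V=V_0+Z$, where $Z$ is real, smooth, radial, compactly supported in $\{0.6<r<0.8\}\setminus\{t=0\}$, and
\[
\sup\frac{|Z|}{(r^2-\frac12)^2}<\frac14 .
\]
Fix $V\in\cV$ and $n$. Choose $\delta\in(0,\frac1{20})$ such that $Z=0$ for $|t|\le2\delta$.

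Consider $h^0=-\partial_t^2+q_0$ in $L^2(\R)$, where $q_0=r^2(g(r^2-1)-k^2)$. This is the radial harmonic oscillator in the variable $t$. Its negative eigenvalues are $-\nu_j^2$, where
\[
\nu_j=\frac{g+k^2}{2m}-1-2j>0,\qquad j=0,1,\dots .
\]
By the continuity of $k(g)$, there are arbitrarily large $g$ for which all $\nu_j-\frac{d-2}2$ are integers. We consider only such $g$.

Let $\e\in(0,\delta/8)$ be small and let $M=\lfloor\e^2m/10\rfloor$. Let $f_j$, $0\le j\le M$, be the real normalised eigenfunctions of $h^0$. We have $\nu_j^2\ge g(\frac14-\frac{\e^2}5-o(1))$, and $(r^2-\frac12)^2\ge\frac45\e^2$ for $|t|\ge\e$. Hence for large $g$,
\begin{equation}\label{barrier}
\begin{aligned}
q_0+\nu_j^2&\ge\e^2g/2&&\text{for }|t|\ge\e,\\
\min(q,q_0)+\nu_j^2&\ge c\delta^2g&&\text{for }|t|\ge\delta/4,\ r\le2 .
\end{aligned}
\end{equation}

\begin{lem}\label{dualbasis}
If $\e$ is small and $g$ is large, there are real functions $\phi_0,\dots,\phi_M\in C_0^\infty(\{0<|t|<\delta\})$ such that
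\[
\int\phi_if_j^2\,dt=\delta_{ij}+O(e^{-\e m}),\qquad\norm{\phi_i}_{C^n}\le e^{C_n\e m},
\]
where $C_n$ is independent of $\e$.
\end{lem}

The proof is in Appendix~\ref{appB}.

\subsection{Proof of Theorem~\ref{radial}}
Write $\mu_j(\cdot)$ for the eigenvalues of an operator in increasing order, starting with $j=0$. The operators $h_\nu$ now refer to $V$.

1) Let $P$ be a real function supported in $|t|<\delta$, with $|P|\le1$. We claim that
\begin{equation}\label{compare}
|\mu_j(h_{\nu_j}+P)-\mu_j(h^0+P)|\le e^{-c_1m},\qquad0\le j\le M,
\end{equation}
where $c_1>0$ is independent of $\e$. This is the usual tunnelling comparison of two operators with a common well; see \cite{HS} or \cite[Proposition~2.1]{NP}.

Indeed, the Robin term is non-negative. By \eqref{barrier} and Agmon's estimate, a normalised eigenfunction of either operator with eigenvalue at most $-\nu_M^2+2$ is therefore $O(e^{-cm})$ in $H^1(|t|\ge\delta/2)$, with $c=c(\delta)$. The two potentials agree for $|t|\le2\delta$. Cut off the first $j+1$ eigenfunctions of $h^0+P$ to this interval and apply the min-max principle. This gives one of the inequalities in \eqref{compare}, and in particular $\mu_j(h_{\nu_j}+P)\le-\nu_M^2+2$. Exchanging the operators gives the other.

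2) Let $\tau=e^{-c_1m/2}$. For $s\in[-\tau,\tau]^{M+1}$ put $P_s=\sum_is_i\phi_i$. Fix $\e$ so small that Lemma~\ref{dualbasis} gives $\norm{P_s}_{C^n}\le e^{-c_1m/3}$; we may assume $n\ge2$. The eigenvalues $-\nu_j^2$ are separated by gaps of order $m$. By perturbation theory and \eqref{compare},
\[
\mu_j(h_{\nu_j}+P_s)+\nu_j^2=\int P_sf_j^2\,dt+O\bigl(\norm{P_s}_\infty^2+e^{-c_1m}\bigr)=s_j+o(\tau),
\]
uniformly in $j$ and $s$.

So for large $g$ the continuous map
\[
s\mapsto\bigl(s_j-\mu_j(h_{\nu_j}+P_s)-\nu_j^2\bigr)_{j=0}^M
\]
takes the cube $[-\tau,\tau]^{M+1}$ into itself. By Brouwer's theorem it has a fixed point $s$. For this $s$ and every $j\le M$, the number $-\nu_j^2$ is an eigenvalue of $h_{\nu_j}+P_s$.

3) Put $V'=V+P_s/(gr^2)$. The perturbation vanishes near $t=0$ and tends to zero in $C^n$. Hence $V'\in\cV$ and $\norm{V'-V}_{C^n}<\eta$ for large $g$. The Robin conditions are unchanged, since $V'=V$ for $r\ge2$.

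By Lemma~\ref{outer}(b) and $\Lambda\to0$, the potential $V'$ has phase shift $\pi/2+o(1)$ in each of the $M+1$ degrees $l=\nu_j-\frac{d-2}2$. Each of these has multiplicity $N_l\ge cm^{d-2}$. The partial wave expansion gives
\[
\sigma=c_dk^{1-d}\sum_lN_l\sin^2\delta_l\ge c\,\e^2\ell^{d-1}.
\]
As $\e$ is independent of $g$, this exceeds $\gamma(g)\ell^{d-1}$ for large $g$. This proves $(*)$. \qed

\appendix

\section{Proof of Lemma~\ref{outer}}\label{appA}

We use two facts about Bessel functions. First, $-Y_\nu(\nu)\asymp\nu^{-1/3}$ and $Y_\nu'(\nu)\asymp\nu^{-2/3}$ for large $\nu$, both quantities being positive \cite[\S10.19]{DLMF}. Second,
\[
J_\nu(z)^2+Y_\nu(z)^2\le\tfrac2\pi(z^2-\nu^2)^{-1/2},\qquad z>\nu>\tfrac12;
\]
see \cite[\S13.74]{Wa}. Write $y=y_\nu$.

(a) For $2\le r\le\nu/k$ we have $\nu^2+q\ge\nu^2-k^2r^2\ge0$. The function $X=-y\dot y$ is positive at $r=\nu/k$, and
\begin{equation}\label{X}
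-\dot X=\dot y^2+(\nu^2+q)y^2\ge2(\nu-kr)|X| .
\end{equation}
So $X>0$ on the whole interval, which proves (a).

(b) For $r\ge\nu/k$, write $y=a(J_\nu\cos\delta-Y_\nu\sin\delta)$ by variation of constants. Initially $a=1$ and $\delta=\pi/2$. The Wronskian of $J_\nu(kr)$ and $Y_\nu(kr)$ in the variable $t$ is $2/\pi$, and so
\[
|\dot\delta|+|\dot a/a|\le\pi gr^2|V|(J_\nu^2+Y_\nu^2)\le2gr^{2-\alpha}(k^2r^2-\nu^2)^{-1/2}.
\]
The integral of the right side with respect to $t$ is $C_\alpha gk^{\alpha-2}\nu^{1-\alpha}=C_\alpha\Lambda^{1/2}(m/\nu)^{\alpha-1}$.

(c) The function $Q=\nu^2y^2+\dot y^2$ satisfies $|\dot Q|\le(2\nu+|q|/\nu)Q$. Since $\alpha>2$, the integral of $|q|\,dt$ over $\frac14\le r\le\nu/k$ is $O(m^2)$. This gives the upper bound. Integrating \eqref{X} gives $X\ge e^{-Cm}(m/k)^{2\nu}$ at $r=2$. On $[\frac14,2]$ the function $Q$ changes by a factor of at most $e^{Cm}$, and the lower bound follows. \qed

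\section{Proof of Lemma~\ref{dualbasis}}\label{appB}

We use the classical biorthogonality of products of solutions of a Sturm--Liouville equation; see \cite{PT}. The constants $C$ and $c$ below do not depend on $\e$, and $g$ is large depending on $\e$.

1) By \eqref{barrier}, $f_j$ has no zeros for $|t|\ge\e$, and there $|f_j|$ decreases in $|t|$ at an exponential rate of at least $\e m/2$. On $\e\le|t|\le\delta$ we have $|\dot f_j/f_j|\le Cm$, by positivity and the bound $|q_0+\nu_j^2|\le Cm^2$. On $|t|\ge\delta/2$ we have $f_j^2\le e^{-cm}$.

On $|t|\le\e$, Gronwall's inequality shows that the Cauchy data of any solution vary by a factor of at most $e^{C\e m}$. Since $\norm{f_j}=1$, the Cauchy data of $f_j$ at $0$ have size $e^{O(\e m)}$.

Write $\mathsf W(f,z)=f\dot z-\dot fz$. We can choose a second solution $z_j$ with $\mathsf W(f_j,z_j)=1$ whose Cauchy data are at most $e^{C\e m}$ on $|t|\le\e$. Put $p_j=f_jz_j$. For $\e\le t\le\delta$,
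\[
|p_j(t)|=f_j(t)^2\Bigl|\frac{z_j(\e)}{f_j(\e)}+\int_\e^tf_j^{-2}\,dt'\Bigr|\le|p_j(\e)|+\delta ,
\]
and similarly for negative $t$. To bound derivatives, use the differential equation on $|t|\le\e$. For $|t|\ge\e$, use $\dot p_j=1+2p_j\dot f_j/f_j$ and the Riccati equation. We conclude that each derivative of $p_j$ is $O(e^{C\e m})$ on $|t|\le\delta$.

2) Differentiation verifies the identity
\[
2f_j^2\dot p_i=\delta_{ij}f_j^2+\dot\Psi_{ij},
\]
where $\Psi_{jj}=f_j^2p_j$ and
\[
\Psi_{ij}=f_j^2p_i+\frac{\mathsf W(f_j,f_i)\,\mathsf W(f_j,z_i)}{\nu_i^2-\nu_j^2},\qquad i\ne j .
\]
For $\delta/2\le|t|\le\delta$ we have
\[
\mathsf W(f_j,f_i)\mathsf W(f_j,z_i)=f_j^2\,\varkappa\,(1+p_i\varkappa),\qquad
\varkappa=\dot f_i/f_i-\dot f_j/f_j .
\]
So $|\Psi_{ij}|\le e^{C\e m-cm}$ there.

Let $\chi\in C_0^\infty(-1,1)$ equal one on $[-\frac12,\frac12]$. Integration by parts gives
\[
\int2\chi(t/\delta)\dot p_if_j^2\,dt=\delta_{ij}+O(e^{C\e m-cm}).
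\]

3) Put
\[
\phi_i=2\chi(t/\delta)\bigl(1-\chi(te^{C'\e m})\bigr)\dot p_i .
\]
If $C'$ is large, the additional cut-off changes the last integral by $O(e^{-\e m})$. It costs a factor of $O(e^{nC'\e m})$ in the $C^n$ norm. For small $\e$, both required estimates follow. \qed

\begin{thebibliography}{DLMF}
\bibitem[Bu]{Bu} Burq, N.: \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators.} Amer. J. Math. {\bf 124} (2002), 677--735.
\bibitem[CV]{CV} Cardoso, F., Vodev, G.: \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II.} Ann. Henri Poincar\'e {\bf 3} (2002), 673--691.
\bibitem[Da]{Da} Datchev, K.: \emph{Quantitative limiting absorption principle in the semiclassical limit.} Geom. Funct. Anal. {\bf 24} (2014), 740--747.
\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions.}
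\bibitem[ES]{ES} Enss, V., Simon, B.: \emph{Finite total cross-sections in nonrelativistic quantum mechanics.} Comm. Math. Phys. {\bf 76} (1980), 177--209.
\bibitem[GS]{GS} Galkowski, J., Shapiro, J.: \emph{Semiclassical resolvent bounds for long range Lipschitz potentials.} arXiv:2010.01166.
\bibitem[GH]{GH} Gell-Redman, J., Hassell, A.: \emph{The distribution of phase shifts for semiclassical potentials with polynomial decay.} arXiv:1509.03468.
\bibitem[HS]{HS} Helffer, B., Sj\"ostrand, J.: \emph{Multiple wells in the semi-classical limit I.} Comm. Partial Differential Equations {\bf 9} (1984), 337--408.
\bibitem[Ho]{Ho} H\"ormander, L.: \emph{On the theory of general partial differential operators.} Acta Math. {\bf 94} (1955), 161--248.
\bibitem[LL]{LL} Landau, L. D., Lifshitz, E. M.: \emph{Quantum Mechanics: Non-Relativistic Theory.} Pergamon Press.
\bibitem[Me]{Me} Meshkov, V. Z.: \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations.} Math. USSR-Sb. {\bf 72} (1992), 343--361.
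\bibitem[NP]{NP} Nakamura, S., Pushnitski, A.: \emph{The spectrum of the scattering matrix near resonant energies in the semiclassical limit.} arXiv:1202.4702.
\bibitem[PT]{PT} P\"oschel, J., Trubowitz, E.: \emph{Inverse Spectral Theory.} Academic Press, 1987.
\bibitem[RT]{RT} Robert, D., Tamura, H.: \emph{Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46} (1987), 415--442.
\bibitem[So]{So} Sobolev, A. V.: \emph{The quasi-classical asymptotics of the scattering cross-section for asymptotically homogeneous potentials.} Zap. Nauchn. Sem. LOMI {\bf 152} (1986), 105--136.
\bibitem[SY1]{SY1} Sobolev, A. V., Yafaev, D. R.: \emph{Phase analysis in the problem of scattering by a radial potential.} Zap. Nauchn. Sem. LOMI {\bf 147} (1985), 155--178.
\bibitem[SY2]{SY2} Sobolev, A. V., Yafaev, D. R.: \emph{On the quasi-classical limit of the total scattering cross-section in nonrelativistic quantum mechanics.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 44} (1986), 195--210.
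\bibitem[Wa]{Wa} Watson, G. N.: \emph{A Treatise on the Theory of Bessel Functions.} 2nd ed., Cambridge University Press, 1944.
\bibitem[Y1]{Y1} Yafaev, D. R.: \emph{On resonant scattering by a negative potential.} Zap. Nauchn. Sem. LOMI {\bf 138} (1984), 184--193.
\bibitem[Y2]{Y2} Yafaev, D. R.: \emph{The eikonal approximation and the asymptotics of the total scattering cross-section for the Schr\"odinger equation.} Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 44} (1986), 397--425.
\bibitem[Y3]{Y3} Yafaev, D. R.: \emph{Quasiclassical asymptotics of the scattering cross-section for the Schr\"odinger equation.} Math. USSR-Izv. {\bf 32} (1989), 141--165.
\bibitem[Y4]{Y4} Yafaev, D. R.: \emph{Lectures on scattering theory.} arXiv:math/0403213.
\end{thebibliography}

\end{document}
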